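\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Galois Group over Newton Polynomials]{The Galois Group of the Symmetric Field over $n$ Newton Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Newton polynomial, symmetric function, Galois group, generalized Vandermonde determinant, exponential sum, prime characteristic}
\subjclass[2020]{12F10, 05E05, 12F20, 11T23}

\begin{abstract}
Let $N_m=x_1^m+\dots+x_n^m$, and let $a_1<\dots<a_n$ be positive integers with no common factor. In characteristic zero we determine the Galois group of the symmetric field over the field generated by $N_{a_1},\dots,N_{a_n}$. It is the alternating group if the $a_j$ form an arithmetic progression with odd first term and difference $1$ or $2$, and it is the full symmetric group in all other cases. In particular there are no intermediate fields. So the additional Newton polynomial in the generation theorems of Dvornicich and Zannier can be replaced by any symmetric function that is not already in the smaller field.

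In characteristic $p$ the group is still the full symmetric group if the $a_j$ and their differences are prime to $p$ and the $a_j$ are not in arithmetic progression. With no condition on the differences, the group is doubly transitive outside an explicit list of cases.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq0$ and independent variables $x_1,\dots,x_n$, with $n\geq2$. Put $F=k(x_1,\dots,x_n)$, and denote by $S$ the field of symmetric functions in $F$. It contains the Newton polynomials
\begin{equation*}
 N_m\ =\ x_1^m+\dots+x_n^m,\qquad m\geq1.
\end{equation*}
To a set $A=\{a_1<\dots<a_n\}$ of positive integers we attach the field
\begin{equation*}
 \clN_A\ =\ k(N_{a_1},\dots,N_{a_n}).
\end{equation*}
We always assume that the $a_j$ have no common factor and that none of them is divisible by $p$. Then $S/\clN_A$ is finite and separable. We call $d$ its degree, and $G\subseteq\Sym_d$ the Galois group of its normal closure. Thus $G$ permutes the $d$ unordered solutions of the system
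\begin{equation}\label{eq:system}
 x_1^{a_j}+\dots+x_n^{a_j}\ =\ y_j,\qquad j=1,\dots,n,
\end{equation}
for generic $y_1,\dots,y_n$.

Kakeya \cite{Kakeya} showed in characteristic zero that $d=1$ when the positive integers outside $A$ are closed under addition. For $n=2$, Mead and Stein \cite{MeadStein} computed $d$, and conjectured that any three Newton polynomials with coprime indices generate $S$. Dvornicich and Zannier proved this in \cite{DZ03}, and extended it to $n+1$ Newton polynomials in $n$ variables in \cite{DZ09}. Monge \cite{Monge} obtained the two variable theorem in characteristic $p$, for indices that are prime to $p$ together with their differences, and showed that it can fail without the condition on the differences.

These theorems exhibit particular primitive elements of $S/\clN_A$. All the primitive elements and all the subfields are governed by $G$, which as far as we know has not been determined even for $n=2$. We will prove that in characteristic zero, for every $n$ and every $A$,
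\begin{equation*}
 G\ =\ \left\{\begin{array}{cl}
 \Alt_d & \text{if $a_1$ is odd and $A$ is a progression of difference $1$ or $2$,}\\
 \Sym_d & \text{otherwise}
 \end{array}\right.
\end{equation*}
(Propositions \ref{prop:main} and \ref{prop:ap}), and that the Galois group of the ordered solutions is the whole wreath product $\Sym_n\wr G$ (Proposition \ref{prop:wreath}). Hence \emph{every} symmetric function outside $\clN_A$ generates $S$ over $\clN_A$, and \eqref{eq:system} is solvable by radicals only when $d\leq4$.

In characteristic $p$ we obtain $G=\Sym_d$ under Monge's condition on the differences, for every $A$ that is not an arithmetic progression. Without these two conditions we do not determine $G$, but we show that it is doubly transitive outside an explicit list (Proposition \ref{prop:2tr}). This is enough to exclude intermediate fields, also for $p=2,3$. The last section shows that exceptions occur for every $n$.

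As in Harris' work on enumerative problems \cite{Harris}, we establish double transitivity and then look for a transposition. For the first step we count components by moments of exponential sums, using the monodromy groups found by Katz and Tiep \cite{KTbook}; their work depends on the classification of finite simple groups. For $n=2$ this step is essentially their count of the components of an intersection of Fermat surfaces \cite{KTmoments}. The second step takes most of the paper, since the system \eqref{eq:system} is far from generic. Solutions may escape to infinity, several of them may ramify at the same time, and the ramification divisor may be contracted. We deal with these three difficulties in Sections \ref{sec:infinity}, \ref{sec:det} and \ref{sec:main} respectively.

\section{Preliminary results}

We will use the notation
\begin{equation*}
 \gamma(t)=(t^{a_1},\dots,t^{a_n}),\qquad \Phi(x)=\sum_{i=1}^n\gamma(x_i),\qquad g_c(t)=\sum_{j=1}^nc_jt^{a_j}.
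\end{equation*}
Let $M(x)$ be the matrix with columns $\gamma(x_1),\dots,\gamma(x_n)$, and $\Delta=\det M$. The Jacobian of $\Phi:\bbA^n\to\bbA^n$ is $a_1\cdots a_n\Delta/(x_1\cdots x_n)\neq0$, which gives the separability claimed above. The quotient $Y=\bbA^n/\Sym_n$ is an affine space with function field $S$, and $\Phi$ induces a map $\sigma:Y\to\bbA^n$ of degree $d$. We also put $\pi=(N_{a_1},\dots,N_{a_{n-1}}):\bbA^n\to\bbA^{n-1}$.

\begin{prop}\label{prop:const}
For a given $A$, the permutation group $G$ depends only on $p$, and for all but finitely many $p$ it is the same as in characteristic zero. The degree $d$ in characteristic $p$ is never larger than in characteristic zero.
\end{prop}

\begin{proof}
Irreducible varieties remain irreducible under extension of an algebraically closed field of constants, which gives the first assertion. In characteristic zero, spread out the normal closure to a Galois \'etale cover of an open subset of $\bbA^n$ over a ring of algebraic integers. By the Bertini--Noether theorem almost all its reductions are geometrically irreducible, and so have the same group. Finally, a fibre of $\Phi$ has at most $n!\,d$ simple points, with equality for a general fibre, and simple points over $\bar\bbF_p$ lift to characteristic zero by Hensel's lemma.
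\end{proof}

In particular Kakeya's theorem holds in characteristic $p$ as well.

Call a point $y\in\bbA^n$ \emph{full} if the scheme $\sigma^{-1}(y)$ is finite of length $d$. Full points provide elements of $G$ in the following way.

\begin{prop}\label{prop:local}
Let $y$ be a full closed point, and suppose that $\sigma$ is \'etale at all the points of $\sigma^{-1}(y)$ but one, $z$ say. If $z$ has length $2$ in the fibre, then $G$ contains a transposition. If $\sigma$ is given in suitable formal coordinates at $z$ and $y$ by $(u_1,\dots,u_n)\mapsto(u_1,\dots,u_{n-1},u_n^b)$, with $p\nmid b$, then $G$ contains a $b$-cycle.
\end{prop}

\begin{proof}
Let $K_y$ be the fraction field of the completed local ring at $y$, and define $K_{z'}$ likewise for $z'\in\sigma^{-1}(y)$. The local rings are regular, so $[K_{z'}:K_y]$ is the length of the fibre at $z'$. By Zariski's main theorem the $z'$ are distinct points of the normalization of $\bbA^n$ in $S$, so the $K_{z'}$ are distinct factors of $S\otimes_{\clN_A}K_y$. Since $y$ is full there are no other factors. The absolute Galois group of $K_y$ therefore acts on the $d$ solutions through the group generated by a transposition, respectively a $b$-cycle.
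\end{proof}

\section{Double transitivity}

Let $p>0$, let $\psi$ be a nontrivial additive character of $\bbF_p$, and write $\scL_{\psi(f)}$ for the $\ell$-adic Artin--Schreier sheaf of a function $f$. The spaces $H^1_c(\bbA^1,\scL_{\psi(g_c)})$ form a lisse sheaf $\scF$ on $\{c\in\bbA^n:c_n\neq0\}$, of rank $a_n-1$ and pure of weight $1$ (see \cite[\S3.7]{Deligne}). Let $\scF_1$ be its restriction to the affine space $c_n=1$.

We call the pair $(p,A)$ \emph{exceptional} in the following cases.
\begin{enumerate}
 \item[(a)] For some integer $r\geq1$, every $ra_j$ has the form $p^m+1$, with $m\geq0$.
 \item[(b)] $a_1=1$, and every other $a_j$ has the form $p^m+1$, with $m\geq0$.
 \item[(c)] $a_n\leq23$, and either $p\leq3$, or $p\leq7$ and $n=2$, or $p=5$ and $A=\{1,2,3\}$.
\end{enumerate}
We need this theorem of Katz and Tiep (\cite[Chap.~10]{KTbook} for $n=2$, and \cite[Chap.~11]{KTbook} for $n\geq3$): \emph{if $(p,A)$ is not exceptional, the geometric monodromy group of $\scF_1$ contains $\mathrm{Sp}_{a_n-1}$ when all the $a_j$ are odd, and it contains $\mathrm{SL}_{a_n-1}$ otherwise.} They prove that this holds whenever the group is infinite, and they list the finite cases. We have enlarged their list to make it shorter to state.

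\begin{prop}\label{prop:2tr}
Suppose that $p=0$ or that $(p,A)$ is not exceptional. Then either $d=1$ or $G$ is doubly transitive. In particular $\clN_A(f)=S$ for every $f\in S\setminus\clN_A$.
\end{prop}

\begin{proof}
For $A=\{1,2\}$ we have $d=1$, and any other $A$ is exceptional for only finitely many $p$. By Proposition \ref{prop:const} we may thus assume $k=\bar\bbF_p$. Consider
\begin{equation*}
 Z\ =\ \{(x,x')\in\bbA^{2n}:\Phi(x)=\Phi(x')\},
\end{equation*}
all of whose components have dimension at least $n$. Orthogonality of characters gives
\begin{equation*}
 \#Z(\bbF_q)\ =\ q^{-n}\sum_{c\in\bbF_q^n}|E(c)|^{2n},\qquad E(c)=\sum_{t\in\bbF_q}\psi\big(\mathrm{Tr}\,g_c(t)\big).
\end{equation*}
The term $c=0$ contributes $q^n$. By Weil's bound the other terms with $c_n=0$ contribute $O(q^{n-1})$. For $c_n\neq0$, the number $q^{-n}|E(c)|^{2n}$ is the trace of Frobenius on $\mathrm{End}(\scF^{\otimes n})$, which is pure of weight $0$. If $\kappa$ is the dimension of the geometric coinvariants of this sheaf, the trace formula and \cite[3.3.1]{Deligne} give
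\begin{equation*}
 \#Z(\bbF_q)\ \leq\ (1+\kappa)q^n+O(q^{n-1/2}).
\end{equation*}
By the Lang--Weil estimate, $Z$ has dimension $n$ and at most $1+\kappa$ components.

If some $a_j$ is even, the invariant theory of $\mathrm{SL}$ gives $\kappa\leq n!$. On the other hand the $n!$ graphs of the permutations of the coordinates are components of $Z$.

If all the $a_j$ are odd, the invariant theory of $\mathrm{Sp}$ gives $\kappa\leq1\cdot3\cdots(2n-1)$, the number of ways of dividing $2n$ objects into pairs. Each such division of $x_1,\dots,x_n,-x'_1,\dots,-x'_n$ gives a different component of $Z$, on which each pair has sum zero. This component is either the graph of a permutation, or it satisfies an equation $x_i+x_l=0$ and so does not dominate the target of $\Phi$.

In both cases at most one component other than the graphs dominates the target. So $Y\times_{\bbA^n}Y$ has at most one dominant component besides the diagonal, and $G$ has at most one orbit on ordered pairs of distinct solutions. A doubly transitive group is primitive, so $S/\clN_A$ has no intermediate fields.
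\end{proof}

\section{Solutions at infinity}\label{sec:infinity}

The $N_{a_j}$ often have common zeros other than the origin, and then $\sigma$ is not finite. We will not need to know these zeros. It is enough to know that no solution escapes to infinity when $y_n$ varies and the other $y_j$ are kept general.

\begin{prop}\label{prop:full}
There is a dense open set $U\subseteq\bbA^{n-1}$ such that every point of $U\times\bbA^1$ is full.
\end{prop}

\begin{proof}
The points where the fibre is not finite of a given length form a constructible set over $\bbZ$, and so does their projection to $\bbA^{n-1}$. In view of Proposition \ref{prop:const} it suffices to treat $k=\bar\bbF_p$.

Put $\scL=\scL_{\psi(N_{a_n})}$ and $K=R\pi_!\scL[n]$. By the K\"unneth formula, the Fourier transform of $K$ on $\bbA^{n-1}$ is $\scF_1^{\otimes n}[n-1]$, a perverse sheaf that is pure of weight $2n-1$. The Fourier transform is involutive up to a sign and a twist, it preserves perversity and purity, and it raises weights by $n-1$ (see \cite[\S2]{KatzLaumon}). Hence $K$ is perverse and pure of weight $n$. On a dense open set $U$ it is then a lisse sheaf of weight $1$ placed in degree $1-n$. Writing $X_u=\pi^{-1}(u)$, we get for every closed point $u\in U$ that
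\begin{equation*}
 H^2_c(X_u,\scL)=0,\qquad H^1_c(X_u,\scL)\text{ is pure of weight }1.
\end{equation*}
We shrink $U$ so that each $X_u$ has pure dimension $1$, and each line $\{u\}\times\bbA^1$ meets the open set over which $\Phi$ is finite and \'etale.

The vanishing of $H^2_c$ shows that $N_{a_n}$ is not constant on any component of $X_u$. Suppose that $N_{a_n}:X_u\to\bbA^1$ is not proper. Then we can add to the reduced curve a smooth point $z$ at which $N_{a_n}$ is regular, and $\scL$ extends to $z$. The curve $X_u\cup\{z\}$ has no complete component, so its $H^0_c$ vanishes, and the stalk $\scL_z$ injects into $H^1_c(X_u,\scL)$. This is impossible, because $\scL_z$ has weight $0$.

So $X_u\to\bbA^1$ is finite. It is also flat, since $X_u$ is a complete intersection, and its degree is $n!\,d$ by the choice of $U$. As $\bbA^n\to Y$ is finite and flat of degree $n!$, all the fibres of $\sigma$ over $\{u\}\times\bbA^1$ have length $d$.
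\end{proof}

\section{The determinantal equation}\label{sec:det}

In this section we assume that $p=0$ or $p\geq5$, and that $p$ divides none of the differences $a_j-a_l$, for $j\neq l$. Let $e$ be the greatest common divisor of these differences, and $m=(a_n-a_1)/e$. Then $e$ is prime to $a_1$, and $\gamma(\zeta t)=\zeta^{a_1}\gamma(t)$ for $\zeta$ in the group $\mu_e$ of $e$-th roots of unity. We have $m\geq n-1$, with equality exactly when $A$ is an arithmetic progression.

The next statement is known in characteristic zero (see \cite{DZ09,EsterovLang}). The first half of the proof is the uniform position argument for reflexive curves, as in \cite{BallicoHefez}.

\begin{prop}\label{prop:roots}
For generic $c$ the nonzero roots of $g_c$ are simple and form $m$ cosets of $\mu_e$. Their Galois group $\Gamma$ is the group $\mu_e\wr\Sym_m$ of all the permutations commuting with $\mu_e$.
\end{prop}

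\begin{proof}
Write $g_c(t)=t^{a_1}H(t^e)$, where $H(T)=\sum c_jT^{b_j}$ and $0=b_1<\dots<b_n=m$. The $b_j$ have no common factor and are distinct in $k$. The variety
\begin{equation*}
 I\ =\ \{(c,T):T\neq0,\ H(T)=H'(T)=0\}
\end{equation*}
is a vector bundle of rank $n-2$ over $\bbA^1\setminus\{0\}$. It has dimension $n-1$, so the generic $H$ is separable. If $n=2$ then $m=1$ and the result is clear, so let $n\geq3$.

The triples $(c,T,T')$, with $T\neq T'$ nonzero roots of $H$, also form a vector bundle over an irreducible base. Hence $\Gamma$ is doubly transitive on the cosets.

The vectors $(1)_j$, $(b_j)_j$, $(b_j^2)_j$ are independent, and the first two remain so when one coordinate is deleted. Thus $H''(T)\neq0$ and $c_1c_n\neq0$ at a general point of $I$. There the projection $I\to\bbA^n$ is an immersion, and its image has tangent hyperplane $\sum T^{b_j}dc_j=0$, which determines $T$. So for a general $c$ in the image, $H$ has one double root and no other multiple root. The variety $\{(c,t):t\neq0,\ g_c(t)=0\}$ is smooth. Over the completion at such a $c$, the $e$ double roots of $g_c$ therefore give irreducible quadratic factors, and these have the same splitting field because they are permuted by $\mu_e$. We obtain an involution $\tau\in\Gamma$ that exchanges two cosets and fixes all the other roots. The conjugates of $\tau$ generate a group mapping onto $\Sym_m$.

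Now consider the place $c_1=0$. The Newton polygon gives $eb_2$ small roots, of valuation $1/(eb_2)$, while the other roots have distinct nonzero reductions. So $\Gamma$ contains an element $\theta$ that permutes the small roots cyclically and fixes the others. Its power $\theta^{b_2}$ multiplies the small roots by a generator $\zeta$ of $\mu_e$. Since $b_2<m$, some conjugate of $\tau$ exchanges a small coset with one that is not small. Its commutator with $\theta^{b_2}$ multiplies one coset by $\zeta$ and one by $\zeta^{-1}$, and fixes the rest. It follows that $\Gamma$ contains the kernel of the homomorphism $\mu_e\wr\Sym_m\to\mu_e$ given by the product of the entries. This homomorphism sends $\theta$ to $\zeta$, so $\Gamma$ is the whole group.
\end{proof}

\subsection{The components of \texorpdfstring{$\Delta=0$}{the determinant}}\label{sub:comp}
Let $x$ be the generic point of a component of $\Delta=0$, and let $c\neq0$ satisfy $cM(x)=0$. The $x_i$ are roots of $g_c$, and they generate a field of transcendence degree $n-1$. Hence $c$ is a generic point of $\bbP^{n-1}$. In particular no coordinate of any such $c$ vanishes, so $M(x)$ has corank $1$ and its first $n-1$ rows are independent.

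The hyperplanes $x_i=0$ and $x_i=\zeta x_l$, for $\zeta\in\mu_e$, are components. Let $R$ be the part of $\Delta=0$ outside them. A generic point of $R$ consists of $n$ roots of a generic $g_c$ lying in different cosets, and $\Gamma$ is transitive on such $n$-tuples. So $R$ is empty if $A$ is a progression, and it is irreducible otherwise. For $n=3$ this is the irreducibility of the Schur polynomial proved in \cite{Monge}.

We say that a component is \emph{immersed} if the restriction of $\Phi$ to it has injective differential at the generic point, and \emph{contracted} if its image has dimension less than $n-1$. The hyperplane $x_i=0$ is immersed. On $x_2=\zeta x_1$ we have
\begin{equation*}
 \Phi(x)\ =\ (1+\zeta^{a_1})\gamma(x_1)+\gamma(x_3)+\dots+\gamma(x_n),
\end{equation*}
so this hyperplane is contracted if $\zeta^{a_1}=-1$, and immersed otherwise.

\subsection{Folds}\label{sub:fold}
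Let $x$ have nonzero coordinates, and let $M(x)$ have corank $1$. Choose nonzero vectors $c,w$ with $cM(x)=0$ and $M(x)w=0$. We call $x$ a \emph{fold} if
\begin{equation}\label{eq:rho}
 \rho\ =\ \sum_{i=1}^nw_i^2\,x_i\,g_c'(x_i)\ \neq\ 0.
\end{equation}
This does not depend on the choice of $c$ and $w$. It is an open condition on $\Delta=0$, since $c$ and $w$ can be taken to be a row and a column of the adjugate of $M$.

To see its meaning, let $w_i$ be the cofactor of $x_i^{a_n}$ in $M$, and consider the vector field $D=\sum w_ix_i\,\partial/\partial x_i$. It satisfies
\begin{equation}\label{eq:D}
 DN_{a_j}=0\quad\text{for }j<n,\qquad DN_{a_n}=a_n\Delta.
\end{equation}
Let $x$ be the generic point of a component of $\Delta=0$ other than the $x_i=0$. Then $w\neq0$, so the fibre of $\pi$ is a smooth curve at $x$, with tangent $D$. If we normalize $c_n=1$, the cofactor of $x_i^{a_j}$ is $c_jw_i$, and so
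\begin{equation*}
 x_i\frac{\partial\Delta}{\partial x_i}\ =\ w_ix_ig_c'(x_i),\qquad D\Delta\ =\ \rho\qquad\text{at }x.
\end{equation*}
The nonzero roots of $g_c$ are simple, so $\Delta$ vanishes to order one on the component. Moreover $x$ is a fold exactly when the component is immersed, because $D$ spans the kernel of $d\Phi$. In this case $x$ has length $2$ in its fibre, by \eqref{eq:D}.

\begin{prop}\label{prop:unique}
Suppose that $R$ is empty or contains a fold. Let $x$ be the generic point of an immersed component of $\Delta=0$, let $c$ be as in \ref{sub:comp}, and put $y=\Phi(x)$. Then $y$ is full. If $\Phi(x')=y$ and $\Delta(x')=0$, then the $x'_i$ are roots of $g_c$, and for each coset $C$ of nonzero roots we have
\begin{equation}\label{eq:coset}
 \sum_{i:\,x_i\in C}x_i^{a_1}\ =\ \sum_{i:\,x'_i\in C}(x'_i)^{a_1}.
\end{equation}
\end{prop}

\begin{proof}
The point $y$ is the generic point of a hypersurface $B$. The covector $\sum c_j\,dy_j/a_j$ pulls back to $\sum (g_c(x_i)/x_i)\,dx_i$, which vanishes on the tangent space of the component at $x$. So it is the conormal of $B$ at $y$. Since $c_n\neq0$, the hypersurface $B$ is not of the form $B'\times\bbA^1$. Hence it dominates $\bbA^{n-1}$, and $y$ is full by Proposition \ref{prop:full}.

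The point $x'$ has transcendence degree at least $n-1$, so it is the generic point of a component of $\Delta=0$ that is not contracted. By our hypothesis this component is immersed. The conormal of $B$ can then be computed from $x'$ as well, which shows that the $x'_i$ are roots of the same $g_c$.

Let $e\geq2$. To the relation $\sum x_i^{a_1}=\sum(x'_i)^{a_1}$ we apply the element of $\Gamma$ that multiplies $C$ by some $\zeta\neq1$ and fixes the other roots. Subtracting the two relations gives \eqref{eq:coset}, because $\zeta^{a_1}\neq1$.

Let $e=1$. For a nonzero root $t$, let $\nu(t)$ be its multiplicity in $x$ minus its multiplicity in $x'$, so that $\sum\nu(t)\gamma(t)=0$. Both points have transcendence degree $n-1$, hence $|\nu(t)|\leq2$ and $|\sum\nu(t)|\leq1$. If $m=1$ we get $\nu=0$ at once. If $m\geq2$, the transposition of two roots $t,t'$ gives $(\nu(t)-\nu(t'))(\gamma(t)-\gamma(t'))=0$. As $\gamma$ is injective and $p\neq2,3$, the integer $\nu(t)$ does not depend on $t$. So it is zero, and \eqref{eq:coset} follows.
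\end{proof}

\section{The main result}\label{sec:main}

We can now treat all the sets $A$ for which $R$ is not empty.

\begin{prop}\label{prop:main}
Suppose that $A$ is not an arithmetic progression. If $p>0$, suppose that $p$ divides none of the $a_j$ and none of their differences. Then
\begin{equation*}
 G\ =\ \Sym_d.
\end{equation*}
\end{prop}

\begin{proof}
Here $n\geq3$, and the $a_j$ are distinct and nonzero in $k$, so $p=0$ or $p\geq5$. By Kakeya's theorem we may assume that the positive integers outside $A$ are not closed under addition. The main point is to show that $R$ then contains a fold.

This is easy when $e\geq2$. At the generic point of $R$ choose $i$ with $w_i\neq0$, so that the $i$-th term of \eqref{eq:rho} is not zero. For $1\neq\zeta\in\mu_e$, replace $x_i$ by $\zeta x_i$ and $w_i$ by $\zeta^{-a_1}w_i$. The new point is in $R$. The $i$-th term of $\rho$ is multiplied by $\zeta^{-a_1}\neq1$ and the other terms do not change, so one of the two points is a fold.

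Now let $e=1$. We need a fold with distinct coordinates, which we call a \emph{good fold}. This notion makes sense for any initial segment of $A$ with at least two elements, even if they have a common factor.

\subsection{Reduction to an initial segment}
We claim that if $A'=\{a_1,\dots,a_{n-1}\}$ has a good fold $x'$, then $A$ has one too. Put $z=1/x_n$ and multiply the last column of $M$ by $z^{a_n}$. The new matrix $\hat M$ is regular at $z=0$, where its last column is $(0,\dots,0,1)$. At $(x',0)$ it has corank $1$, with kernel vectors $(c',0)$ and $(w',*)$, where $c',w'$ are those of $x'$. Since $\det\hat M$ is not divisible by $z$, the point $(x',0)$ is in the closure of the set $\{\det\hat M=0,\ z\neq0\}$. On this set, near $(x',0)$, we can take $c$ and $w_1,\dots,w_{n-1}$ regular, and $w_n=O(z^{a_n})$. The last term of $\rho$ is then $O(z^{a_n})$, and the others specialize to those of $x'$. This proves the claim.

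So it is enough to find a good fold for some initial segment of $A$. Put $\delta=a_2-a_1$. The next three cases cover all the possibilities.

\subsection{Case 1 (with \texorpdfstring{$\delta\geq3$, or $\delta=2$ and $a_1$ even}{large first difference})}
There is a $\zeta\neq1$ with $\zeta^\delta=1$ and $\zeta^{a_1}\neq-1$: take $-1$ if $\delta=2$, and a primitive $\delta$-th root of unity or its square if $\delta\geq3$. For the segment $\{a_1,a_2\}$ take $x=(1,\zeta)$, $g_c=t^{a_2}-t^{a_1}$ and $w=(\zeta^{a_1},-1)$. Then
\begin{equation*}
 \rho\ =\ \delta\,\zeta^{a_1}(1+\zeta^{a_1})\ \neq\ 0.
\end{equation*}

\subsection{Case 2 (with \texorpdfstring{$\delta\leq2$ and $\delta<a_1$}{small first difference})}
We replace $A$ by its shortest initial segment that is not a progression. Thus $a_1,\dots,a_{n-1}$ have common difference $\delta$, and $\delta'=a_n-a_{n-1}\neq\delta$. Let $c$ be general subject to $c_1=0$. Then $g_c$ has $a_n-a_2$ distinct nonzero roots.

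Suppose first that there are $n-1$ of them, $x_1,\dots,x_{n-1}$, such that the $\gamma(x_i)$ are independent. Divide the last column of $M$ by $x_n^{a_1}$. At $(x_1,\dots,x_{n-1},0)$ the new matrix has corank $1$, its left kernel is spanned by $c$, and its right kernel vector has nonzero last coordinate. Its determinant is not divisible by $x_n$, so we can approach this point inside $\Delta=0$ with $x_n\neq0$. The first $n-1$ terms of $\rho$ stay regular. On the other hand $w_n$ is a unit times $x_n^{-a_1}$, and
\begin{equation*}
 x_ng_c'(x_n)\ =\ x_ng_c'(x_n)-a_1g_c(x_n)\ =\ x_n^{a_2}\big(\delta c_2+O(x_n)\big).
\end{equation*}
The last term of $\rho$ is therefore a unit times $x_n^{\delta-a_1}$. It has a pole, so we get good folds.

Suppose now that there are no such roots. Then the polynomials supported on $A$ that vanish at all the roots of $g_c$ form a space of dimension at least $2$. One of them, $\tilde g\neq0$, has no term $t^{a_n}$. Counting nonzero roots gives $a_n-a_2\leq a_{n-1}-a_1$, that is $\delta'\leq\delta$, so $\delta=2$ and $\delta'=1$. In this case $t^{-a_1}\tilde g$ is an even polynomial of degree at most $2n-4$. The polynomial $g_c$ has $2n-5$ nonzero roots, and no two are opposite, since $g_c(t)-(-1)^{a_1}g_c(-t)=2c_nt^{a_n}$. Hence $4n-10\leq2n-4$, and $n=3$.

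We are left with $A=\{b,b+2,b+3\}$, where by Case 1 we can assume $b$ odd. Let $x_1,x_2,x_3$ be the roots of $P(t)=t^3-\alpha t^2-\beta$, for generic $\alpha,\beta$. The matrix $M(x)$ has corank $1$, and we can take
\begin{equation*}
 g_c=t^bP(t),\qquad w_i=x_i^{-b-2}/P'(x_i).
\end{equation*}
Indeed $\sum f(x_i)/P'(x_i)=0$ when $\deg f\leq1$, and $x_i^{-2}=(x_i-\alpha)/\beta$. By the residue theorem, $\rho=\sum x_i^{-b-3}/P'(x_i)$ is the coefficient of $t^{b+2}$ in $-1/P(t)$, that is
\begin{equation*}
 \rho\ =\ \sum_l\binom{l}{b+2-2l}(-\alpha)^{3l-b-2}\beta^{-l-1}.
\end{equation*}
For $l=(b+1)/2$ the binomial coefficient is $(b+1)/2$. If this vanishes in $k$, then for $l=(b-1)/2$ it equals $\binom{-1}{3}=-1$ in $k$, because $p\geq5$. So $\rho\neq0$.

\subsection{Case 3 (with \texorpdfstring{$a_1=1$}{first exponent one})}
We replace $A$ by its shortest initial segment whose complement is not closed under addition. Then $n\geq2$, the set $\Lambda$ of positive integers different from $a_1,\dots,a_{n-1}$ is closed under addition, and $a=a_n$ is a sum of two elements of $\Lambda$. Let $x$ be generic in $\bbA^n$, let $w_i$ be the cofactors as in \ref{sub:fold}, and put
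\begin{equation*}
 \varphi(u)\ =\ \sum_{i=1}^n\frac{w_ix_iu}{1-x_iu}\ =\ \sum_{s\in\Lambda}\Delta_su^s.
\end{equation*}
Here $\Delta_s=\sum w_ix_i^s$ is the generalized Vandermonde determinant with exponents $a_1,\dots,a_{n-1},s$.

We first check that the coefficient $Q=\sum_{t+t'=a}\Delta_t\Delta_{t'}$ of $u^a$ in $\varphi^2$ is not zero. Let $s$ be the least element of $\Lambda$ with $a-s\in\Lambda$, and let $a_l$ be the largest element of $A$ below $s$. Consider the coefficient in $Q$ of
\begin{equation*}
 x_1^{2a_1}\cdots x_{l-1}^{2a_{l-1}}\,x_l^{a_l+s}.
\end{equation*}
In each nonzero product $\Delta_t\Delta_{t'}$ we have $t,t'\geq s$. So both factors must give the exponents $a_1,\dots,a_{l-1}$ to $x_1,\dots,x_{l-1}$. Then one factor must give the exponent $a_l$ to $x_l$, and the other must be $\Delta_s$ and give it the exponent $s$. The coefficient is thus $\pm2$ times the product of the determinants in $x_{l+1},\dots,x_n$ with exponents $a_l,\dots,a_{n-1}$ and $a_{l+1},\dots,a_{n-1},a-s$. Hence $Q\neq0$.

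Identify $Y$ with the polynomials of degree at most $n$ and constant term $1$, by sending $x$ to $P(u)=\prod(1-x_iu)$. The polynomials $P_\lambda=P\cdot(1+\lambda\varphi)$ form a line in $Y$, defined over $k(x)$. From the identity $\sum N_ru^r=-uP'/P$ we get
\begin{equation*}
 \sum_{r\geq1}\big(N_r(P_\lambda)-N_r(P)\big)u^r\ =\ -\frac{\lambda u\varphi'}{1+\lambda\varphi}.
\end{equation*}
Only exponents in $\Lambda$ occur on the right, so $N_{a_1},\dots,N_{a_{n-1}}$ are constant on the line. Moreover $h(\lambda)=N_a(P_\lambda)$ is a polynomial with $h''(0)=aQ\neq0$. It follows that $h'$ has a root $\lambda_0$ whose multiplicity is not zero in $k$.

Let $x^0\in\bbA^n$ lie over $P_{\lambda_0}$. It has transcendence degree at least $n-1$, because $\pi(x^0)=\pi(x)$. The Jacobian of $\sigma$, which is a nonzero constant times
\begin{equation*}
 \Delta\Big/\Big(\prod_ix_i\prod_{i<j}(x_i-x_j)\Big),
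\end{equation*}
vanishes at $x^0$. Also $\Delta$ is squarefree, by \ref{sub:fold} and because $a_1=1$. So $x^0$ is the generic point of a component of $\Delta=0$, and its coordinates are distinct and nonzero.

Near $x^0$ the fibre of $\pi$ is a smooth curve with local parameter $\lambda-\lambda_0$. On it $D$ is a unit times $d/d\lambda$, and by \eqref{eq:D} the function $\Delta$ is a unit times $h'$. If $x^0$ were not a fold, $D\Delta$ would vanish on its component, so $D\Delta/\Delta$ would be regular at $x^0$. Then $h''/h'$ would be regular at $\lambda_0$, against the choice of $\lambda_0$. So $x^0$ is a good fold.

\subsection{Conclusion}
We have shown that $R$ contains a fold, so its generic point $x$ is a fold, and Proposition \ref{prop:unique} applies to $y=\Phi(x)$. Suppose that $\Phi(x')=y$ and $\Delta(x')=0$. The $x_i$ lie in $n$ different cosets. By \eqref{eq:coset} each of these cosets contains a coordinate of $x'$, hence exactly one. This coordinate has the same $a_1$-th and $e$-th powers as the corresponding $x_i$, so it equals $x_i$. Thus $x'$ is a permutation of $x$.

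The fibre $\sigma^{-1}(y)$ therefore consists of one point of length $2$ and $d-2$ points where $\sigma$ is \'etale. The same holds at a general closed point of $\Phi(R)$, so $G$ contains a transposition by Proposition \ref{prop:local}.

Finally, if $p>0$ the pair $(p,A)$ is not exceptional. In cases (a) and (b) the $a_j$ would take at most two values modulo $p$, and case (c) is excluded since $p\geq5$ and $A$ is not a progression. By Proposition \ref{prop:2tr} the group $G$ is doubly transitive, so it contains all the transpositions.
\end{proof}

\section{Case with \texorpdfstring{$A$}{A} an arithmetic progression}

In this section the characteristic is zero. The following result completes the determination of $G$, and it includes the whole case $n=2$.

\begin{prop}\label{prop:ap}
Let $p=0$ and $A=\{b,b+e,\dots,b+(n-1)e\}$, with $(b,e)=1$. Then $G=\Alt_d$ if $b$ is odd and $e\leq2$, and $G=\Sym_d$ otherwise.
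\end{prop}

\begin{proof}
The set $R$ is empty, so Proposition \ref{prop:unique} applies. We will use the fact that two complex numbers of modulus $1$ are determined by their sum, if it is not zero.

Let $e\geq3$, and choose $\zeta\in\mu_e$ such that $\eta=\zeta^b$ is $\exp(2\pi i/e)$. The generic point $x=(x_1,\zeta x_1,x_3,\dots,x_n)$ of the hyperplane $x_2=\zeta x_1$ is a fold. Its coset sums are $(1+\eta)x_1^b,x_3^b,\dots,x_n^b$, and $1+\eta$ is neither zero nor in $\mu_e$. So a point $x'$ satisfying \eqref{eq:coset} has two coordinates in the first coset and one in each of the others, and it is a permutation of $x$. As before $G$ contains a transposition, and $G=\Sym_d$.

Let $e\leq2$. If $b=1$ then $d=1$ by Kakeya's theorem, so we assume $b\geq2$.

\subsection{The group contains \texorpdfstring{$\Alt_d$}{the alternating group}}
Let $W$ be the closure of the image of $x_n=0$, and take $x=(x_1,\dots,x_{n-1},0)$ generic. Two coordinates in the coset of $x_i$ would give the sum $0$ or $\pm2x_i^b$. So \eqref{eq:coset} again forces $x'$ to be a permutation of $x$. At $x$ we can use $y_1,\dots,y_{n-1},x_n$ as coordinates on $Y$, and then $\partial y_n/\partial x_n$ is a unit times $x_n^{b-1}$. Thus $y_n$ is a function of $y_1,\dots,y_{n-1}$ plus a unit times $x_n^b$. By Proposition \ref{prop:local} and its proof, the local group at a general point of $W$ is generated by a $b$-cycle.

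A primitive group of degree $d$ with a $b$-cycle contains $\Alt_d$ if $b=2,3$, or if $1<b<d/2$, by theorems of Jordan and Marggraff \cite[Theorems 13.3 and 13.5]{Wielandt}. So it suffices to prove that $d\geq b(b+1)/2$. For $n=2$ equality holds, by the formula of Mead and Stein \cite{MeadStein}: the degree is $a_1a_2/2$ if $a_1a_2$ is even, and $a_1(a_2-1)/2$ otherwise.

For $n>2$ we show that $d$ is at least the degree for $\{a_1,\dots,a_{n-1}\}$. Let $x'=(x_1,\dots,x_{n-1})$, and over $k((z))$ substitute
\begin{equation*}
 x_n\ =\ z^{-1}\big(1-z^{a_n}N_{a_n}(x')\big)^{1/a_n}.
\end{equation*}
Then $N_{a_n}(x)=z^{-a_n}$, and $N_{a_j}(x)=z^{-a_j}+N_{a_j}(x')+O(z)$ for $j<n$. For general $u\in k^{n-1}$, Hensel's lemma lifts the solutions of the system $N_{a_j}(x')=u_j$ to simple points of a single fibre of $\Phi$. Different unordered solutions have different unordered lifts, which gives the inequality.

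So $G\supseteq\Alt_d$. If $b$ is even the $b$-cycle is an odd permutation, and $G=\Sym_d$.

\subsection{The sign for odd \texorpdfstring{$b$}{b}}
We must show that the discriminant of $S/\clN_A$ is a square, that is, that it has even order along every prime divisor $B$ of $\bbA^n$. This holds for $B=W$, because the $b$-cycle is even. Let $B\neq W$, and let $v$ be a valuation of $F$ over that of $B$. We prove that its restriction to $S$ is unramified.

If all the $x_i$ are integral at $v$, the centre of $v$ on $Y$ is a prime divisor dominating $B$. Up to a constant, the Jacobian of $\sigma$ is $\prod x_i^{b-1}$ for $e=1$, and $\prod x_i^{b-1}\prod_{i<j}(x_i+x_j)$ for $e=2$. Its components map into $W$ or are contracted, so $\sigma$ is \'etale at the centre. For $e=1$ there is no other possibility: by the Vandermonde determinant, $n$ consecutive Newton polynomials vanish together only at the origin, so $\Phi$ is finite.

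Let $e=2$, and suppose that exactly $x_1,\dots,x_L$ have a pole at $v$, with $L\geq1$. The sums $r_j=x_1^j+\dots+x_L^j$ are integral for $j\in A$. The polynomial $\prod_{i\leq L}(1-T/x_i^2)$ expresses $r_j$ as a linear combination of $r_{j+2},\dots,r_{j+2L}$ with integral coefficients. Since $L\leq n$, descending induction shows that $r_j$ is integral for every odd $j\leq a_n$. Now $P(u)=\prod_{i\leq L}(u-1/x_i)$ reduces to $u^L$, and it satisfies
\begin{equation*}
 P(-u)\ =\ P(u)\,\exp\Big(2\sum_{j\geq1\text{ odd}}\frac{r_j}{j}u^j\Big).
\end{equation*}
We reduce this identity modulo $u^{a_n+1}$ and the maximal ideal of $v$. It shows that $L$ is even, and that $r_j$ reduces to zero for odd $j\leq a_n-L$. So at most $L/2$ of the $r_{a_j}$ have nonzero reduction, and the reduction of $y$ has transcendence degree at most $(n-L)+L/2$. As $B$ is a divisor, this forces $L=2$.

Put $\beta=1/(x_1x_2)$ and $s=r_1\beta^{-(a_n-1)/2}$, so that $s^2\beta^{a_n}=r_1^2\beta$ has positive valuation. Waring's formula gives, for odd $j\leq a_n$,
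\begin{equation*}
 r_j\ =\ \pm j\,s\,\beta^{(a_n-j)/2}\,f_j(s^2\beta^{a_n}),
\end{equation*}
where $f_j$ is a polynomial with $f_j(0)=1$. Taking $j=a_n$ we see that $s$ is integral. The $y_j$ are polynomials in $s,\beta,x_3,\dots,x_n$. At $\beta=0$ their Jacobian is $\pm a_na_{n-1}s$ times the Jacobian of $N_{a_1},\dots,N_{a_{n-2}}$ in $x_3,\dots,x_n$, so it is not identically zero. In these coordinates the centre of $v$ lies in $\beta=0$ and dominates $B$, so it is the generic point of $\beta=0$. Hence $v$ is unramified in the field $k(s,\beta,x_3,\dots,x_n)$, which contains $S$.
\end{proof}

For example, for $A=\{3,4\}$ the sum $u=x_1+x_2$ is a root of
\begin{equation*}
 u^6-8N_3u^3+9N_4u^2-2N_3^2,
\end{equation*}
and this sextic has group $\Alt_6$ over $k(N_3,N_4)$. More generally, the degree formula shows that for coprime $a>b$ the variables $x_1,x_2$ can be obtained by radicals from $N_a,N_b$ exactly when $b=1$ and $a\leq9$, or $(a,b)=(3,2)$.

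The diagonal component of $\Delta=0$ gives the group of the ordered solutions.

\begin{prop}\label{prop:wreath}
Let $p=0$, and let $A$ be arbitrary. The Galois group of the normal closure of $F/\clN_A$ is $\Sym_n\wr G$.
\end{prop}

\begin{proof}
We may assume $d>1$, so that $R$ is empty or contains a fold. The group is a subgroup of $\Sym_n\wr G$ mapping onto $G$, and the stabilizer of an unordered solution induces $\Sym_n$ on its coordinates. Apply Proposition \ref{prop:unique} to the fold $x=(x_1,x_1,x_3,\dots,x_n)$. Its nonzero coset sums are $2x_1^{a_1},x_3^{a_1},\dots,x_n^{a_1}$, so any $x'$ satisfying \eqref{eq:coset} is a permutation of $x$. Both $\Phi$ and $\bbA^n\to Y$ have length $2$ at $x$, so $\sigma$ is \'etale at all the $d$ points over $\Phi(x)$. The local group at a general point of the image of $x_1=x_2$ therefore exchanges two coordinates of one solution, and fixes all the other coordinates of all the solutions. The conjugates of this element generate $\Sym_n^d$.
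\end{proof}

\section{A family of counterexamples}

We end by showing that in prime characteristic some hypotheses are needed, for every $n$. As in the examples of \cite{Monge}, the reason is that the Newton polynomials can be preserved by linear substitutions over a finite field.

Let $q$ be a power of an odd prime $p$, and take
\begin{equation*}
 a_j\ =\ \frac{q^{j-1}+1}{2},\qquad j=1,\dots,n.
\end{equation*}
If we write $x_i=X_i^2$, then $N_{a_j}=\sum X_i\cdot X_i^{q^{j-1}}$ is invariant under the orthogonal group $O$ of the form $\sum X_i^2$ over $\bbF_q$. The field $S$ is the fixed field of the subgroup $O_0$ of signed permutations, so
\begin{equation*}
 \clN_A\ \subseteq\ k(X_1,\dots,X_n)^O\ \subseteq\ S.
\end{equation*}
Since $|O|\geq2(q-1)$ and $|O_0|=2^nn!$, we have $[O:O_0]>|O_0|+1$ for large $q$. The second inclusion is then strict. If $G$ were doubly transitive the first inclusion would be an equality, and $O$ would act doubly transitively on $O/O_0$. This would give $[O:O_0]\leq|O_0|+1$. So $G$ is not doubly transitive for large $q$.

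For $n\geq3$ these sets are not progressions, so the condition on the differences cannot be removed from Proposition \ref{prop:main}. For $n=2$ the only difference, $(q-1)/2$, is prime to $p$. So that condition is not enough to extend Proposition \ref{prop:ap} to characteristic $p$.

\end{document}
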